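\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{result*}{Main Result}
\numberwithin{equation}{section}

\newcommand{\Proof}{\noindent {\it Proof.\ }}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{R}P}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\title{Asymmetry beyond Hilbert's Fourth Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Alvarez Paiva proved that a Zoll Finsler metric whose geodesics can be reversed is a reversible metric plus an exact $1$-form. We study what remains of this without the Zoll hypothesis. On a closed surface, the conclusion holds if and only if each closed geodesic has the same length in both directions. In all dimensions there is an analogous criterion in terms of time averages, and the conclusion holds for every metric that has the geodesics of a positively curved Riemannian metric. Some hypothesis is needed even on the two-sphere: {\it on every closed surface, every reversible Finsler metric is a uniform limit of geodesically reversible metrics that are nowhere the sum of a reversible metric and a $1$-form.}
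\end{abstract}
\maketitle

\section{Introduction}

As recounted in~\cite{AP13}, Almgren asked in 1996 whether a Lagrangian whose extremals are straight lines can be asymmetric for any reason other than the addition of a differential. In the plane it can, as asymmetric norms show. Berck found that in the projective plane it cannot, and \'Alvarez Paiva traced this to a general fact. Call a Finsler metric {\it geodesically reversible} if its unparametrized geodesics remain geodesics when run backwards, and {\it Zoll} if they are all closed and equally long.

\begin{theorem*}[\'Alvarez Paiva]
On a closed manifold, every geodesically reversible Zoll metric differs from a reversible metric by an exact $1$-form.
\end{theorem*}

This is proved in~\cite{AP13} for manifolds diffeomorphic to compact rank-one symmetric spaces, and in~\cite[Theorem~II]{AP21} in general. In dimensions two and three, \cite[Theorem~V]{AP21} gives a decomposition with a closed $1$-form when the geodesic flow has no integrals of motion. It is also observed there that the only compact examples with no such decomposition appear to be flat. One is thus led to ask how far the Zoll hypothesis can be weakened, and whether on spheres and projective spaces it is needed at all.

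To state our answer, write a Finsler metric as $L=\bar L+G$, with $\bar L$ even and $G$ odd in the velocities. The {\it time average} of $G$, or of a $1$-form, along a geodesic $\gamma$ with $\bar L(\dot\gamma)=1$ is the limit as $T\to\infty$ of its integral over $\gamma|_{[0,T]}$ divided by $T$. ``Almost every geodesic'' refers to the Liouville measure.

\begin{result*}
Let $M$ be a closed connected manifold of dimension $n\geq2$.

\smallskip\noindent
{\rm I.} A geodesically reversible metric $L=\bar L+G$ on $M$ is the sum of a reversible metric and a closed $1$-form if and only if there is a $1$-form with the same time average as $G$ along almost every geodesic. It is the sum of a reversible metric and an exact $1$-form in each of the following cases:
\begin{enumerate}
\item[(a)] all geodesics of $L$ are closed;
\item[(b)] $n=2$ and each closed geodesic has the same length as its reverse;
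\item[(c)] $L$ has the same geodesics as a reversible metric $F$ of positive flag curvature, and either $F$ is Riemannian or $n=2$.
\end{enumerate}

\smallskip\noindent
{\rm II.} If $n=2$, every reversible Finsler metric on $M$ is a uniform limit of geodesically reversible Finsler metrics that at no point of $M$ are the sum of a symmetric norm and a linear form. For the standard metrics on $\RP^2$ and $S^2$, these approximations can be chosen so that all lines (respectively, great circles) outside a set of arbitrarily small measure are geodesics of one and the same length.
\end{result*}

The hypothesis in (b) is plainly necessary, so on surfaces it is the exact replacement for the Zoll condition. Part~II shows that on no closed surface is it automatic. In particular, the main result of~\cite{AP13} is false without the word ``Zoll'', and Berck's theorem fails if an arbitrarily small proportion of the lines is exempted. By (c), the approximation of a positively curved metric cannot be made in the $C^4$ topology. By a theorem of Lang~\cite{Lang}, the examples cannot be real-analytic when the Euler characteristic is negative.

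Along the way we remove the restriction on the dimension from \cite[Theorem~V]{AP21}. We do not know whether (b) holds for $n\geq3$, nor whether examples as in Part~II exist on $S^n$ for $n\geq 3$.

\section{Preliminaries}

A {\it Lagrangian} is a function on $TM$ that is positively homogeneous of degree one and $C^\infty$ off the zero section. It is a {\it Finsler metric} if it is positive and quadratically convex on each tangent space. We denote by $STM$ and $PTM$ the bundles of oriented and unoriented tangent directions, by $\pi$ the projection to $M$, and by $a$ the map $v\mapsto -v$.

The {\it Hilbert form} of a Lagrangian $G$ is the $1$-form $\alpha_G=\sum(\partial G/\partial v_k)\,dx_k$ on $STM$. A curve is an extremal of $G$ exactly when its lift to $STM$ is tangent to the kernel of $d\alpha_G$. For a Finsler metric the Hilbert form is a contact form whose Reeb flow is the geodesic flow. Since $\alpha_G$ is linear in $G$, the geodesics of a geodesically reversible metric $L=\bar L+G$ are the geodesics of $\bar L$ and are extremals of $G$. If $G$ is a $1$-form, this forces $dG=0$ (Crampin~\cite{Crampin}). All of this is reviewed in~\cite[Section~3]{AP21}.

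Part~II needs nothing more. The main ingredient of Part~I is the infinitesimal form of the Brunn-Minkowski inequality. Let $F$ be a Finsler metric and identify the fibre $S_x$ of $STM$ with the unit sphere of $F_x$. The Hessian of $F_x$ is a Riemannian metric on $S_x$, with gradient $\nabla^v$. The Liouville volume $\mu=\alpha_F\wedge d\alpha_F^{n-1}$ induces a probability measure $\mu_x$ on $S_x$, which is the normalized cone measure of the unit co-disc. The {\it Hilbert-Brunn-Minkowski operator} $\Delta$ on $S_x$ is defined by
$$
\Delta u+(n-1)u=\tr\Hess(uF),
$$
where $u$ is extended to $T_xM\setminus\{0\}$ with degree zero and the trace is taken on $TS_x$. It satisfies $\int u'\Delta u\,d\mu_x=-\int\langle\nabla^vu',\nabla^vu\rangle\,d\mu_x$ (see~\cite{KM,Milman}).

\begin{theorem*}[Hilbert; see~\cite{BF,KM}]
The two smallest eigenvalues of $-\Delta$ are $0$ and $n-1$. Their eigenspaces consist of the constants and of the restrictions of linear forms, respectively.
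\end{theorem*}

When $F_x$ is symmetric, let $\lambda_e(F_x)$ be the smallest non-zero eigenvalue of $-\Delta$ on even functions. For a Euclidean norm $\lambda_e=2n$. The logarithmic Brunn-Minkowski inequality implies $\lambda_e\geq n$ (see~\cite{KM,Milman}). In the plane it was proved in~\cite{BLYZ}, so $\lambda_e\geq2$ when $n=2$.

We also use two facts about Reeb flows. First, by Wadsley's theorem~\cite{Wadsley}, if all orbits of a Reeb flow on a closed connected manifold are closed, then they have a common period. The second fact will play the role that the weak Blaschke conjecture plays in~\cite{AP13}.

\begin{theorem*}[Cristofaro-Gardiner, Hutchings, Ramos~\cite{CGHR}; Irie~\cite{Irie}]
Along a smooth path of contact forms with the same kernel on a closed three-manifold, if the set of periods of closed Reeb orbits is constant, then so is the contact volume.
\end{theorem*}

This is the argument of~\cite[Sections~2 and~3]{Irie}: the spectral invariants of embedded contact homology vary continuously, lie in the null set of finite sums of periods, and determine the volume.

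\section{Proof of the Main Theorem: Part I}

Let $L=\bar L+G$ be geodesically reversible and let $F$ be a reversible metric with the same geodesics. Except in case (c), we take $F=\bar L$. Put $\alpha=\alpha_F$ and $\beta=\alpha_G$, let $X$ be the Reeb field of $\alpha$, and let $u=G/F=\beta(X)$. Then $u$ is odd and $\iota_Xd\beta=0$.

The following integral is one of those attached by Bucataru~\cite{Bucataru} to projectively equivalent metrics, after work of Matveev, Topalov and Tabachnikov.

\begin{lemma}\label{integral}
The odd function $f=\Delta u+(n-1)u$ satisfies $Xf=0$.
\end{lemma}

\Proof
If $Y$ is tangent to a fibre, then $d\alpha(Y,\cdot)=\Hess F(Y,\pi_*\cdot)$ and $d\beta(Y,\cdot)=\Hess G(Y,\pi_*\cdot)$. Both $2$-forms annihilate $X$. Evaluating on a symplectic basis of $\ker\alpha$ whose first half is an orthonormal basis of $TS_x$, we get
$$
(n-1)\,d\beta\wedge d\alpha^{n-2}=(\tr\Hess G)\,d\alpha^{n-1}=f\,d\alpha^{n-1}.
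$$
The left side is closed, so $(Xf)\mu=df\wedge d\alpha^{n-1}=0$. \qed

\begin{corollary*}
In any dimension, a geodesically reversible metric whose geodesic flow has no non-constant smooth integral of motion is the sum of a reversible metric and a closed $1$-form.
\end{corollary*}

\Proof
The function $f$ is constant and odd, hence zero. By Hilbert's theorem $G$ is linear on each tangent space. \qed

\medskip
The next lemma is the Pestov identity (compare~\cite{DP}) combined with the Euler-Lagrange equation of $G$. Let $R$ be the Jacobi endomorphism of $F$, which is positive definite when the flag curvature is positive.

\begin{lemma}\label{bochner}
The even function $Q=Xu$ satisfies
$$
\frac34\int|\nabla^vQ|^2\mu+\int\langle R\nabla^vu,\nabla^vu\rangle\mu=(n-1)\int Q^2\mu .
$$
\end{lemma}

\Proof
We use the standard splitting of $\ker\alpha$ into vertical and horizontal Lagrangian subbundles~\cite{Foulon}. A vertical field $Y$ has a horizontal partner $Y^h$ with $\pi_*Y^h=Y$ and $d\alpha(Y_1,Y_2^h)=\langle Y_1,Y_2\rangle$. Moreover,
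$$
[X,Y]=DY-Y^h,\qquad [X,Y^h]=RY+(DY)^h,
$$
where $D$ is the covariant derivative along the flow, which preserves the metric. Define $\nabla^hu$ by $\langle\nabla^hu,Y\rangle=Y^hu$. The commutators give
$$
\nabla^vQ=D\nabla^vu+\nabla^hu,\qquad \nabla^hQ=D\nabla^hu-R\nabla^vu .
$$
Since $\beta(Y)=0$ and $\beta(Y^h)=\langle\nabla^vu,Y\rangle$, the equation $d\beta(X,Y^h)=0$ reads $D\nabla^vu=\nabla^hu$. Hence $\nabla^vQ=2\nabla^hu$.

Stokes' theorem for the form $u\,dQ\wedge\alpha\wedge d\alpha^{n-2}$ yields
$$
\int\bigl(\langle\nabla^hu,\nabla^vQ\rangle-\langle\nabla^vu,\nabla^hQ\rangle\bigr)\mu
=-(n-1)\int u\,(XQ)\,\mu=(n-1)\int Q^2\mu .
$$
After integrating $D$ by parts, the left side is $\int(3|\nabla^hu|^2+\langle R\nabla^vu,\nabla^vu\rangle)\mu$. \qed

\medskip
\noindent{\it Proof of Part I.}
The condition on time averages is clearly necessary. Suppose it holds for the $1$-form $\eta$, viewed as a function on the unit sphere bundle. By Lemma~\ref{integral} and Birkhoff's ergodic theorem, $\int f(u-\eta)\mu=0$. On each fibre $f$ is orthogonal to the linear forms, so
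$$
0=\int fu\,\mu=\int\bigl((n-1)u^2-|\nabla^vu|^2\bigr)\mu .
$$
Being odd, $u$ has mean zero on each fibre. By Hilbert's theorem, the last integrand has non-positive integral over $S_x$, and this integral vanishes only if $G_x$ is linear. Thus $G$ is a $1$-form, and it is closed.

Every non-trivial free homotopy class contains a closed geodesic. Hence a closed $1$-form is exact if it integrates to zero over all closed geodesics. We use this in (a) and (b).

(a) The geodesic flow $\phi_t$ has a period $T$. From $\mathcal L_X\beta=du$ we get
$$
d\int_0^Tu\circ\phi_t\,dt=\phi_T^*\beta-\beta=0 .
$$
The time average of $G$ is therefore constant. It is odd, so it is zero. By the first part $G$ is a closed $1$-form, and it is exact.

(b) The metrics $\bar L+rG$, $0\leq r\leq1$, have the same closed geodesics with the same lengths. Identifying their unit co-sphere bundles radially, we obtain a path of contact forms with the same kernel and the same periods. Hence $L$ and $\bar L$ have the same Holmes-Thompson volume. By the equality case of the Brunn-Minkowski inequality, as in~\cite[Section~3]{AP13}, this happens only if $G$ is a $1$-form. Again $G$ is closed, and then exact.

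(c) The operator $h\mapsto\int X^2h\,d\mu_x$ on $C^\infty(M)$ is elliptic and symmetric with respect to $\pi_*\mu$, and its kernel consists of the constants. Since $\int(Xu)\mu=0$, there is a function $h$ such that $X(u-Xh)$ has mean zero on every fibre. Lemma~\ref{bochner} applies equally to $G-dh$, so we may assume that $Q$ has mean zero on every fibre. Then
$$
\int|\nabla^vQ|^2d\mu_x\geq\lambda_e(F_x)\int Q^2d\mu_x .
$$
In both cases considered $\lambda_e\geq\frac43(n-1)$, so Lemma~\ref{bochner} gives $\nabla^vu=0$. As $u$ is odd, it vanishes. In other words, the original $G$ equals $dh$. \qed

\medskip
The proof of (c) works for any positively curved reversible $F$ with $\lambda_e\geq\frac43(n-1)$. Granting the recently announced logarithmic Brunn-Minkowski inequality~\cite{OAI}, this covers all such $F$ for $n\leq4$. For Riemannian metrics on $S^2$, (c) is closely related to Flaminio's theorem on invariant distributions~\cite{Flaminio}.

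\section{Proof of the Main Theorem: Part II}

From now on $M$ is a closed surface and $F_0$ is a reversible Finsler metric on it. On a surface, Lagrangians with prescribed extremals arise from invariant measures (see~\cite{AB}). An odd Lagrangian requires a signed measure with no net flux through any curve. We shall trap geodesics in bands, where they bounce between two walls, and put on them a signed measure whose flux vanishes except inside the walls. The bands cover $M$, and the flux in the walls of each band is cancelled by deforming the bands that cross them. Cancelling an error by perturbing the geometry is in the spirit of Boman's example~\cite{Boman} for weighted Radon transforms.

We begin with the curves along which the bands will run. Let $I$ be a compact one-manifold, possibly disconnected and with boundary. Let $c:S^1\times I\to M$ be a smooth map such that each $c_z=c(\cdot,z)$ is an embedding. Taking tangent lines lifts $c$ to a map $\hat c$ into $PTM$. An interior point $p$ of $S^1\times I$ is {\it free} if $c$ is a local diffeomorphism at $p$ and $\hat c^{-1}(\hat c(p))=\{p\}$. By compactness, the free points form an open set.

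\begin{definition*}
The map $c$ is a {\it sweep} if every point of $M$ has at least three free preimages and each $c_z$ is transverse to $c_{z'}$ for almost every $z'$.
\end{definition*}

\begin{lemma}\label{sweep}
Every closed surface has a sweep, and $\RP^2$ has a sweep by projective lines.
\end{lemma}

\Proof
Cover $M$ by the interiors of finitely many embedded annuli foliated by circles, and list each annulus seven times. Choose finitely many vector fields whose $1$-jets span the space of $1$-jets at every point. Move the $k$-th annulus by the time-one map of a linear combination of these fields with small coefficient vector $b_k$.

The direction of the moved foliation at a point $x$ depends submersively on $b_k$. Any three independent coincidences among these directions therefore define a submanifold of codimension three in the space of all $(x,b_1,b_2,\dots)$. Since $\dim M=2$, for almost all $(b_k)$ there are at most two independent coincidences at each point. They involve at most four annuli, which leaves three free preimages. The transversality condition follows from Sard's theorem.

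For $\RP^2$, choose two radii between $\arcsin(1/\sqrt3)$ and $\pi/4$. Let $I\subset S^2$ be the union of the six circles with these radii centred at $e_1,e_2,e_3$, and let $c_z$ be the line $z^\perp$. These lines are distinct, hence pairwise transverse. A unit vector $x$ has a coordinate with $|x_k|\leq1/\sqrt3$, so the great circle $x^\perp$ crosses both circles about $e_k$ transversally. This gives four free preimages. \qed

\begin{definition*}
A {\it band} is an embedding into $M$ of the quotient of $\R\times[-5,5]$ by a map $(t,y)\mapsto(t+\ell,\pm y)$. Its {\it core} is the set $|y|<1$. The form $dt$ and the field $Z=\partial/\partial t$ are well defined on the band.
\end{definition*}

\begin{lemma}\label{bands}
Let $W\subset PTM$ be an open set containing the tangent lines to the curves of a sweep, and let $\varepsilon>0$. There are finitely many bands $B_i$ whose cores cover $M$ and such that
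\begin{enumerate}
\item[(B1)] $F_0(Z_i)<1$ on $B_i$, and $|dt_j(Z_i)|<1$ on $B_i\cap B_j$ for $j\neq i$;
\item[(B2)] $|dt_i|<(1+\varepsilon)F_0$ in all directions, and $|dt_i|<F_0$ in the directions outside $W$.
\end{enumerate}
\end{lemma}

\Proof
Choose a compact set $K$ of free points that contains three preimages of every point of $M$. Let $\chi:S^1\times I\to[0,1]$ be smooth, equal to $1$ near $K$, and with support $K'$ consisting of free points.

Given a small $w>0$, cut $I$ into intervals shorter than $w$ so that no point of $M$ has three preimages in $K$ lying over cut points. This can be done one cut at a time. Indeed, distinct curves cross transversally at free points, so only finitely many points of $M$ have two preimages in $K$ over the cuts already made. These points have finitely many preimages in $K$, and the next cut is chosen to avoid them. The cuts divide $S^1\times I$ into {\it strips}, and every point of $M$ has a preimage in $K$ interior to a strip. Choose one curve $\gamma_i=c_{z_i}$ from the interior of each strip so that the $\gamma_i$ are pairwise transverse.

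Parametrize $\gamma_i$ by $F_0$-arclength $t$, and let $dF_0(\dot\gamma_i)$ be the fibre derivative of $F_0$ at $\dot\gamma_i$. The exponential map of an auxiliary Riemannian metric, applied to the lines $\ker dF_0(\dot\gamma_i)$, gives tubular coordinates $(t,r)$ of uniform size, with $dt=dF_0(\dot\gamma_i)$ along $\gamma_i$. On a fixed neighborhood of $K'$, the implicit function theorem shows that $c$ maps the $i$-th strip locally onto a region
$$
R_i^-(t)\leq r\leq R_i^+(t),\qquad R_i^-<0<R_i^+,
$$
where $R_i^\pm=O(w)$ in the $C^1$ norm. Extend $R_i^\pm$ to all of $\gamma_i$, keeping their signs. (If $\gamma_i$ is one-sided, $R_i^+$ and $-R_i^-$ are exchanged after one turn.) For small $\eta>0$ put $\rho=\eta+(1-2\eta)\chi$ along $\gamma_i$, and let
$$
B_i=\{\rho R_i^-\leq r\leq\rho R_i^+\},
$$
with $y$ affine in $r$ for each $t$. For fixed $w$ and small $\eta$, the interiors of the $B_i$ cover $M$ by compactness, and $\rho R_i^\pm=O(w)$ in $C^1$. Thus $Z_i$ and $dt_i$ differ by $O(w)$ from $\dot\gamma_i(t)$ and $dF_0(\dot\gamma_i(t))$. Consequently
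\begin{equation}\label{calib}
F_0(Z_i)=1+O(w),\qquad |dt_i(v)|\leq\bigl(1-k(\omega)+O(w)\bigr)F_0(v)
\end{equation}
whenever the lines spanned by $v$ and $Z_i$ make an angle at least $\omega$. Here $k(0)=0$, and $k(\omega)>0$ for $\omega>0$ by strict convexity.

We claim that $|dt_j(Z_i)|<1$ for $i\neq j$ if first $w$ and then $\eta$ are small. Suppose this fails at $x\in B_i\cap B_j$. Let $p_i,p_j\in S^1\times I$ be the points of $\gamma_i,\gamma_j$ with the same $t$-coordinates as $x$.

Assume first that one of them lies in $K'$. By~\eqref{calib}, the distance between $\hat c(p_i)$ and $\hat c(p_j)$ tends to zero with $w$. Since $K'$ is a compact set of free points, so does the distance between $p_i$ and $p_j$. Then $x$ has preimages near $p_i$ in the interiors of two different strips. For small $w$ this contradicts the local injectivity of $c$.

If neither point lies in $K'$, then at $x$ the objects $Z_i$ and $dt_j$ are within $O(\eta)$ of $\dot\gamma_i$ and $dF_0(\dot\gamma_j)$. Were this to occur for arbitrarily small $\eta$, the two curves would have a common point at which $|dF_0(\dot\gamma_j)\dot\gamma_i|\geq1$. They would be tangent there, which is excluded. This proves the claim.

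Finally, multiply all the $t_i$ by $1+\varepsilon'$, which does not change $dt_j(Z_i)$. The directions outside $W$ make with $Z_i$ an angle at least some $\omega>0$ independent of small $w$. Choose $0<\varepsilon'<\varepsilon$ with $(1+\varepsilon')(1-k(\omega))<1$ before choosing $w$. Then (B1) and (B2) follow from the claim and~\eqref{calib}. An odd reparametrization of each $y_i$ makes the cores cover $M$. \qed

\medskip
Fix such bands. By (B1), $Z_i$ and $Z_j$ are nowhere parallel. Let $U_i$ be the interval bundle over $B_i$ with coordinates $(t,y,s)$, $|s|\leq2$, where $s$ changes sign together with $y$. When several bands are compared at a point of $M$, the signs of their coordinates $(y,s)$ are chosen so that all the forms $dt_i\wedge dy_i$ define the same orientation. A {\it twisted function} is a function whose sign changes with this orientation. The next lemma is the heart of the construction.

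\begin{lemma}\label{guide}
For every $\delta>0$ there are, on each $U_i$, a $1$-form $\xi=\tau\,dt+p\,dy$, a $1$-form $\beta_i$ and a function $f_i$ with the following properties.
\begin{enumerate}
\item[(G1)] We have $p_s>0$. The slope $m=-\tau_s/p_s$ satisfies $m_s>0$ and $|m|\leq\delta$, and it vanishes at $s=0$.
\item[(G2)] We have $d\beta_i=f_i\,d\xi$. Both $\beta_i$ and $f_i$ are supported in $\{|s|\leq1,\ |y|\leq7/2\}$, and $f_i$ does not vanish identically on any fibre over the core.
\item[(G3)] At each point of $M$, the integrals of the $\beta_i$ over the fibres add up to zero.
\end{enumerate}
\end{lemma}

\Proof
{\it Profiles.} For $\varphi\in C_c^\infty(0,1)$ put $\Psi(V)=\int_\R\varphi(s^2+V)\,ds$. Choose $\varphi$ so that $\Psi$ takes both signs on $[1/2,1]$ and
\begin{equation}\label{moments}
\Psi(0)=0,\qquad \int_\R3s^2\varphi(s^2)\,ds=1 .
\end{equation}
The sign condition involves only $\varphi|_{[1/2,1]}$, and is met by a negative bump near $0.9$ and a much larger positive bump near $0.6$. The two independent linear conditions~\eqref{moments} are then arranged by modifying $\varphi$ on $(0,1/2)$.

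The smooth functions $V_0:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$ form a convex set, on which $\int_0^1\Psi(V_0(z))\,dz$ takes both signs. Choose $V_0$ so that this integral vanishes.

\smallskip
{\it Walls.} Let $\lambda,\theta\in(0,1/2)$. The letter $C$ will denote constants independent of $\lambda$ and $\theta$. Let $\sigma(y)\in[\lambda,1]$ be a smooth even function equal to $1$ for $|y|\leq2$ and to $\lambda$ for $|y|\geq3$. Set
$$
V(y)=V_0\Bigl(\frac{|y|-3}{\theta}\Bigr),\qquad g(y)=\int_0^y\sigma\,\Psi(V)\,dy .
$$
Since $\Psi(0)=\Psi(1)=0$, the choice of $V_0$ shows that $g$ is supported in the {\it walls} $3\leq|y|\leq3+\theta$. It is odd, and $|g|+|g'|\leq C\lambda$. Thus $g_j=g(y_j)$, extended by zero, is a twisted function on $M$. Take a partition of unity $(\psi_i)$ subordinate to the cores and put
\begin{equation}\label{cancel}
q_i=-\psi_i\sum_jg_j,\qquad\text{so that}\qquad\sum_i(g_i+q_i)=0 .
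\end{equation}
Then $|dq_i|\leq C\lambda$, and $q_i$ is supported where the core of $B_i$ meets the walls of the other bands. From now on we work on $B_i$ and write $q=q_i$.

\smallskip
{\it A clock.} We claim that for each $\lambda$, if $\theta$ is small enough, there is a closed form $dT=T_t\,dt+T_y\,dy$ on $B_i$ such that
\begin{equation}\label{clock}
T_t>12|q_t|,\qquad |dT|\leq C\lambda,\qquad dT=\lambda^2dt\ \text{ for }|y|\geq2 .
\end{equation}
Let $n_j\in[0,1]$ be a smooth function of $|y_j|$ that equals $1$ on the walls of $B_j$, is supported in $3-\theta\leq|y_j|\leq3+2\theta$, and satisfies $|dn_j|\leq C/\theta$. Let $\zeta(y)\geq0$ be even, equal to $1$ for $|y|\leq1$, and supported in $|y|<2$. For a suitable constant $C_1$, the function
$$
N=C_1\lambda\,\zeta\sum_{j\neq i}n_j
$$
satisfies $12|q_t|\leq N\leq C\lambda$ and $|dN|\leq C\lambda/\theta$.

Since $Z_i$ and $Z_j$ are nowhere parallel, $|dy_j(Z_i)|$ is bounded below on $B_i\cap B_j$. Each closed orbit of $Z_i$ therefore crosses $B_j$ a bounded number of times, and spends time at most $C\theta$ in the support of $N$. Hence the mean $\bar N(y)$ of $N$ over the orbit is at most $C\lambda\theta$, and $\oint|N_y|\,dt\leq C\lambda$. Let $S$ be the function on $B_i$ that satisfies $S_t=N-\bar N$ and has mean zero on each orbit. Then $|S_y|\leq C\lambda$. The form $dT=\lambda^2dt+dS$ satisfies~\eqref{clock} as soon as $C\lambda\theta<\lambda^2$.

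\smallskip
{\it The form $\xi$.} Define
$$
\xi=s\sigma\,dy-(s^2+V)\,dT+s^3\,dq,\qquad f_i=\varphi(s^2+V).
$$
These expressions are invariant under $(y,s,q)\mapsto(-y,-s,-q)$, so they also make sense on M\"obius bands.

Where $|y|\geq2$ we have $p_s=\sigma$ and $m=2s\lambda^2/\sigma$, so $m_s>0$ and $|m|\leq4\lambda$. Where $|y|\leq2$ we have
$$
p_s=1-2sT_y+3s^2q_y,\qquad \tau_s=-2sT_t+3s^2q_t .
$$
There~\eqref{clock} gives $|p_s-1|+|p_{ss}|\leq C\lambda$, $|\tau_s|\leq5T_t$ and $\tau_{ss}\leq-T_t$. For small $\lambda$ it follows that
$$
|m|\leq C\lambda,\qquad p_s^2\,m_s=\tau_sp_{ss}-\tau_{ss}p_s\geq(1-C\lambda)T_t>0 .
$$
Choosing $\lambda$, and then $\theta$, small enough, we obtain (G1).

\smallskip
{\it The form $\beta_i$.} Write $\xi_s=\sigma\,dy-2s\,dT+3s^2dq$. Then $d\xi=ds\wedge\xi_s-dV\wedge dT$, and
$$
d(s^2+V)\wedge d\xi=3s^2\,dV\wedge ds\wedge dq=0,
$$
because $V$ and $q$ have disjoint supports. Thus $f_i\,d\xi$ is closed. Disjointness of supports, parity in $s$, and~\eqref{moments} also give
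\begin{equation}\label{flux}
\int_{-2}^2f_i\,\xi_s\,ds=\sigma\Psi(V)\,dy+dq=d(g+q).
\end{equation}
Here and in the next formula the coefficients of $dt$ and $dy$ are integrated with respect to the fibre variable. Let $\vartheta(s)$ be smooth, odd and equal to $1/2$ for $s\geq1$, and put
$$
b=\frac12\Bigl(\int_{-2}^s-\int_s^2\Bigr)f_i\,\xi_s\,ds,\qquad
\beta_i=b-d\bigl(\vartheta(s)(g+q)\bigr).
$$
By~\eqref{flux}, $\beta_i=0$ for $|s|\geq1$. It also vanishes for $|y|\geq3+\theta$, where $f_i=g=q=0$.

The $2$-form $d\beta_i-f_i\,d\xi$ is closed and annihilates $\partial/\partial s$, so it is independent of $s$. It vanishes for $s\geq1$, hence everywhere. Over the core $f_i=\varphi(s^2)$, and (G2) follows. Since $b$ has no $ds$ component, the integral of $\beta_i$ over a fibre is $-(g_i+q_i)$. Thus (G3) is~\eqref{cancel}. \qed

\medskip
\noindent{\it Proof of Part II.}
Take a sweep, an open set $W$ containing its tangent lines, a number $0<\varepsilon<1/4$, and the bands of Lemma~\ref{bands}. By (B1), (B2) and compactness, there are $0<\eta<\varepsilon$ and $\delta>0$ such that, wherever the forms are defined,
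\begin{equation}\label{margin}
\begin{aligned}
F_0,\ |dt_j|&\leq(1-2\eta)|dt_i| &&\text{on } \Gamma_i=\{|dy_i|\leq\delta|dt_i|\},\quad j\neq i,\\
|dt_i|&\leq(1-2\eta)F_0 &&\text{outside } W .
\end{aligned}
\end{equation}
In particular the cones $\Gamma_i$ define disjoint subsets of $W$. Apply Lemma~\ref{guide} with this $\delta$.

\smallskip
{\it The even part.} By (G1) we may use the slope $m$ in place of $s$ as fibre coordinate on $U_i$. The function $\Lambda_i(x,m)=\tau+pm$ satisfies $\partial_m\Lambda_i=p$ and $\partial_m^2\Lambda_i=p_s/m_s>0$. Extend $\partial_m^2\Lambda_i$ to a positive smooth function of $x\in B_i$ and $m\in\R$, and integrate twice from $m=0$ to extend $\Lambda_i$. Then cut $\Lambda_i$ off for large $|m|$, leaving it unchanged on the slopes of the vectors with $|dt_i|\geq F_0/2$. For small $\nu>0$ set
$$
F_i=|dt_i|\bigl(1+\nu\Lambda_i(x,dy_i/dt_i)\bigr)=(1+O(\nu))\,|dt_i| .
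$$
This function is even and homogeneous. It is smooth where $dt_i\neq0$, and where $|dt_i|>F_0/2$ its Hessian is positive on non-radial vectors. Its Hilbert form in the direction $Z_i+m\,\partial/\partial y$, for $(x,m)\in U_i$, is
\begin{equation}\label{hilbert}
(1+\nu\Lambda_i-\nu m\,\partial_m\Lambda_i)\,dt+\nu\,\partial_m\Lambda_i\,dy=dt+\nu\xi .
\end{equation}

We combine the $F_i$ by a regularized maximum. Let $\kappa_i\in[0,1]$ be a smooth function of $|y_i|$, equal to $1$ for $|y_i|\leq4$ and to $0$ near $|y_i|=5$. Let $\Theta$ be a smooth convex function that vanishes on $(-\infty,1-\eta]$, has positive derivative elsewhere, and satisfies $\Theta(1)=1$. The function
$$
\Phi=\Theta(F_0)+\sum_i\Theta(\kappa_iF_i)
$$
is smooth and even on $TM$. On the level $\Phi=1$ its radial derivative is positive and $F_0\leq1$. If the $i$-th term is non-zero at a point of this level, then $|dt_i|>1/2\geq F_0/2$ there. Hence the fibre Hessian of $\Phi$ is positive on the tangent lines to the level curves. The set $\Phi=1$ is therefore the unit circle bundle of a reversible Finsler metric $F$.

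For small $\nu$, (B2) and~\eqref{margin} show that
\begin{itemize}
\item $F_0\leq F\leq\frac{1+\varepsilon}{1-\varepsilon}F_0$;
\item $F=F_0$ near every direction outside $W$;
\item $F=F_i$ on $\Gamma_i$ over the set $|y_i|\leq4$.
\end{itemize}

\smallskip
{\it The odd part.} Embed $U_i$ in $STM$ by $(x,s)\mapsto Z_i+m\,\partial/\partial y$, and extend $\beta_i$ and $f_i$ by zero. The sets $U_i$ and $a(U_i)$ are all disjoint. By~\eqref{hilbert}, $d\alpha_F=\nu\,d\xi$ near the supports of $\beta_i$ and $f_i$. As $a^*\alpha_F=-\alpha_F$, the $a$-invariant form $\tilde\beta=\sum(\beta_i+a^*\beta_i)$ satisfies
$$
d\tilde\beta=f\,d\alpha_F,\qquad f=\nu^{-1}\sum_i(f_i-f_i\circ a).
$$
The map $a$ preserves the orientation of the fibres of $STM$, so by (G3) the integral of $\tilde\beta$ over each fibre is zero. Let $h$ be the primitive of $\tilde\beta$ along the fibres that has mean zero for the angle measure of some Riemannian metric. It is smooth and even. The form $\beta=\tilde\beta-dh$ is $a$-invariant and vanishes on the fibres. Locally, then, $\beta=\sum A_k(x,v)\,dx_k$ with the $A_k$ even and of degree zero in $v$.

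Define the odd Lagrangian $G=\sum A_kv_k$, and let $X$ be the Reeb field of $\alpha_F$. Since $d\beta=f\,d\alpha_F$, we have $d\beta(\partial/\partial v_j,X)=0$, that is, $\sum_kv_k\,\partial A_k/\partial v_j=0$. Therefore $\partial G/\partial v_j=A_j$, and $\beta$ is the Hilbert form of $G$.

For small $r>0$ the Lagrangian $L=F+rG$ is a Finsler metric, and
$$
d\alpha_L=(1+rf)\,d\alpha_F .
$$
It has the geodesics of the reversible metric $F$, so it is geodesically reversible. It tends uniformly to $F_0$ on unit vectors as $r$ and $\varepsilon$ are taken small. If its odd part were linear on some $T_xM$, then $d\beta$ would annihilate the tangent lines of the fibre over $x$, and $f$ would vanish on that fibre. This contradicts (G2), because the cores cover $M$.

Finally, let $F_0$ be the standard metric on $\RP^2$ and use the sweep by lines from Lemma~\ref{sweep}. Its lines form a null set in the dual plane. Take an open neighborhood $\mathcal U$ of this set with measure as small as we please, and let $W$ consist of the tangents to the lines in $\mathcal U$. Near the lift of any other line we have $F=F_0$ and $\beta=-dh$. Such a line is therefore a geodesic of $L$, and its length is the standard one. Lifting $L$ to $S^2$ completes the proof. \qed

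\end{document}
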